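\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Ntph}{\Gamma_{+}(f)}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\pD}[1]{{}^{p}\mathrm{D}^{\geq #1}}
\newcommand{\DR}{\mathrm{R}}
\newcommand{\GR}{\mathrm{Gr}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\re}{Re}
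\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lk}{lk}

\title[Milnor monodromies and Newton polyhedra]
{Milnor monodromies and Newton polyhedra for arbitrary hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend T.~Saito's concentration theorem for Milnor monodromies from Newton non-degenerate polynomials to all holomorphic germs and to coefficients of any characteristic. In an explicit and optimal range of degrees, we compute the integral cohomology of the Milnor fiber of an arbitrary germ, with its monodromy, from the Newton polyhedron. We also characterize the eigenvalues for which the weight filtration in the middle degree is the monodromy filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Milnor fiber of a non-isolated hypersurface singularity has cohomology in several degrees, and these groups may cancel in the alternating sums that one computes from a resolution. It is therefore important to control the groups below the middle degree. We do this here by means of the Newton polyhedron, without assuming non-degeneracy.

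Let $f\in\CC\{x_1,\dots,x_n\}$ ($n\geq2$) be a non-zero germ with $f(0)=0$. Let $F_{f,0}$ be its Milnor fiber and $\Ntph$ its Newton polyhedron. A subscript $\lambda$ denotes a generalized eigenspace of the monodromy. T.~Saito \cite{TS} defined a finite set $R_f$ of roots of unity from certain compact faces of $\Ntph$, called extremal. For $f$ non-degenerate and $\lambda\notin R_f$ he proved that
\begin{equation}\label{conc}
\tl H^j(F_{f,0};\CC)_\lambda=0\qquad(j\neq n-1),
\end{equation}
and he identified the weight filtration on the remaining group with the monodromy filtration.

For non-degenerate $f$, the Milnor fibration depends only on $\Ntph$ by Oka \cite{Oka}. Formulas for alternating sums over $j$ are given in \cite{Var,TS,MSd,LPS}; see also the survey \cite{Tak}. Eyral and Oka \cite{EO} treat certain degenerate products by using the Newton boundaries of the factors. For an arbitrary germ, the theorem of Kato and Matsumoto \cite{KM} gives $\tl H^j(F_{f,0})=0$ for $j<n-1-\dim\Sing f$. Moreover, Dimca--Saito \cite{DS} and Maxim--P\u aunescu--Tib\u ar \cite{MPT} express the groups of low degree through the vanishing cycles at nearby points.

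We measure the degeneracy of $f$ by an integer $s(f)\geq0$ (Definition~\ref{defs}). It is zero exactly when $f$ is non-degenerate on the \emph{extremal} faces and $\Sing f$ lies in the union of the coordinate subspaces on which $f$ vanishes. No condition is imposed on the other faces. For an eigenvalue $\lambda$ we also define a number $\rho_f(\lambda)$ from the local topology of the Newton boundary (Definition~\ref{defrho}). It is at least $n-1$ if $\lambda\notin R_f$.

\begin{thm}[see Theorem~\ref{main1}]\label{intro1}
Let $f$ be any germ and $\KK$ any algebraically closed field. For every $\lambda\in\KK^*$ we have
\[\tl H^j(F_{f,0};\KK)_\lambda=0\qquad\bigl(j<\min\{\rho_f(\lambda),\,n-1-s(f)\}\bigr).\]
In particular, \eqref{conc} holds over $\KK$ whenever $s(f)=0$ and $\lambda\notin R_f$.
\end{thm}

Non-degenerate germs have $s(f)=0$, so this contains \cite[Theorem~1.1]{TS}. In general coordinates, a singular germ has $R_f=\emptyset$ and $s(f)=\dim\Sing f$, so it also contains the cohomological form of the Kato--Matsumoto theorem.

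Theorem~\ref{intro1} follows from a computation of the groups themselves. From a triangulation of the Newton boundary we construct a compact set $\Lambda\subset\CC^n$ and a complex $\calK^\bullet$ of Koszul type.

\begin{thm}[see Theorem~\ref{main2}]\label{intro2}
For any germ $f$ and $j<n-1-s(f)$ there are isomorphisms
\[\tl H^j(F_{f,0};\ZZ)\simeq\tl H^j(\Lambda;\ZZ)\simeq H^{j+1}(\calK^\bullet),\]
under which the monodromy becomes the multiplication by an explicit monomial. If $f$ is non-degenerate, this holds for all $j$, and $F_{f,0}$ is homotopy equivalent to $\Lambda$.
\end{thm}

Thus, if $s(f)=0$, the Newton polyhedron decides for \emph{every} eigenvalue whether \eqref{conc} holds. Neither bound in Theorem~\ref{intro1} can be raised in general. For each value $0,\dots,n-2$ of $s(f)$, both theorems fail in degree $n-1-s(f)$ (Example~\ref{exsharp}). The bound $\rho_f(\lambda)$, for $\lambda\neq1$, is attained by the non-degenerate germs belonging to a suitable dilate of any Newton polyhedron (Proposition~\ref{sharp}).

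Finally, we extend \cite[Theorem~1.3]{TS} to degenerate germs, and we give a necessary and sufficient condition for its conclusion.

\begin{thm}[see Theorem~\ref{main3}]
Let $f$ be any germ and $\lambda\in\CC^*$. The weight filtration on $H^{n-1}(F_{f,0};\CC)_\lambda$ is the monodromy filtration centered at $n-1$ if and only if
\[H^{n-1}_c(F_{f,0};\CC)_\lambda\longrightarrow H^{n-1}(F_{f,0};\CC)_\lambda\]
is bijective. This is the case if $s(f)=0$ and $\lambda\notin R_f\cup\{1\}$.
\end{thm}

Several ingredients come from earlier work. The set $\Lambda$ is a local version of the skeleton of an affine hypersurface constructed by Ruddat, Sibilla, Treumann and Zaslow \cite{RSTZ}. The complex $\calK^\bullet$ is a multiplicative analogue of complexes in Kouchnirenko \cite{Ko} and Larson--Payne--Stapledon \cite{LPS2}, and its relations resemble those in the $K$-theory of toric stacks \cite{BoH}. To pass to degenerate germs we deform $f$ inside a fixed ideal, in the spirit of Siersma \cite{Si}, and we compare stalks with links as in \cite{DS,TS}.

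\section{Milnor fibration}\label{secmil}

We represent $f$ on a small open ball $X\subset\CC^n$, which we shrink when necessary, and set $V=f^{-1}(0)$ and $\Sing f=\{f=df=0\}$. The coefficient ring $\KK$ is $\ZZ$ or an algebraically closed field. It is a field whenever we speak of eigenvalues. We put $\dim\emptyset=-\infty$.

Let $\Gamma_f$ be the union of the compact faces of $\Ntph$, and let $\calV$ be the set of its vertices. The set
\[Z=\{x\in X\mid x^v=0\text{ for all }v\in\calV\}\]
is the union of the coordinate subspaces on which $f$ vanishes. For $w\in\RR^n_{\geq0}$, let $m(w)$ be the minimum of $\langle w,\cdot\rangle$ on $\Ntph$, and let $\gamma(w)$ be the face where it is attained.

Let $\gamma$ be a non-empty compact face, and let $f_\gamma$ be the sum of the terms of $f$ with exponents in $\gamma$. The lattice distance $d_\gamma$ is the least positive integer which is the constant value on $\gamma$ of an integral linear form. We set
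\begin{align*}
\Sigma_\gamma&=\{x\in(\CC^*)^n\mid f_\gamma(x)=0,\ df_\gamma(x)=0\},\\
e_\gamma&=\max\bigl\{\#\{i\mid w_i=0\}\ \big|\ w\in\RR^n_{\geq0},\ m(w)>0,\ \gamma\subset\gamma(w)\bigr\}.
\end{align*}
The germ $f$ is \emph{non-degenerate on $\gamma$} if $\Sigma_\gamma=\emptyset$, and \emph{non-degenerate} if this holds for all $\gamma$. We have $e_\gamma>0$ if and only if $\gamma$ lies in an unbounded facet which is not contained in a coordinate hyperplane. These are the \emph{extremal} faces of \cite{TS}, and
\[R_f=\{\lambda\in\KK^*\mid\lambda^{d_\gamma}=1\text{ for some extremal face }\gamma\}.\]

\begin{defi}\label{defs}
We set
\begin{align*}
e(f)&=\max\Bigl\{0,\ \max_\gamma\,\min\{e_\gamma,\ \dim\Sigma_\gamma-1\}\Bigr\},\\
s(f)&=\max\bigl\{e(f),\ \dim_0\overline{\Sing f\setminus Z}\bigr\}.
\end{align*}
\end{defi}

A non-empty $\Sigma_\gamma$ has dimension at least $n-\dim\gamma$, and an extremal face has dimension at most $n-2$. Hence $e(f)=0$ if and only if $f$ is non-degenerate on the extremal faces. The second term in $s(f)$ imposes no condition on the polynomials $f_\gamma$. Indeed, adding to $f$ a general linear combination of the monomials $x_ix^v$ ($v\in\calV$) does not change them, and it makes $\Sing f\subset Z$ by Sard's theorem.

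Let $C_f=\RR_{\geq0}\Gamma_f$, and let $C_I=C_f\cap\RR^I$ for $I\subset\{1,\dots,n\}$. For $0\neq p\in C_f$ put $d(p)=d_\gamma$, where $\gamma$ is the smallest compact face meeting the ray through $p$. Put $d(0)=1$.

\begin{defi}\label{defrho}
For $\lambda\in\KK^*$, let $\rho_f(\lambda)\in\ZZ\cup\{\infty\}$ be the infimum of the numbers $j+2(n-|I|)$ such that
\[H^{j+1}(C_I,C_I\setminus\{p\};\KK)\neq0\quad\text{for some }p\in C_I\text{ with }\lambda^{d(p)}=1.\]
\end{defi}

\begin{lem}\label{rhoR}
If $\lambda\notin R_f$, then $\rho_f(\lambda)\geq n-1$.
\end{lem}

\begin{proof}
Let $p\in\Gamma_f$ with $\lambda^{d(p)}=1$. Every facet through $p$ is compact or lies in a coordinate hyperplane. Hence $C_f$ coincides with $\RR^n_{\geq0}$ near $p$. If $\lambda=1$, this holds for all $p\in\Gamma_f$, so $C_f=\RR^n_{\geq0}$ by connectedness. Thus only local cohomology groups of the orthants $\RR^I_{\geq0}$ occur in Definition~\ref{defrho}. These vanish unless $j+1=|I|$.
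\end{proof}

Next we recall the facts on nearby and vanishing cycles that we need. We use the unshifted functors $\psi_h$ and $\phi_h$. Thus the stalks of $\psi_h\KK$ and $\phi_h\KK$ compute the cohomology and the reduced cohomology of the Milnor fibers of $h$, and there is a distinguished triangle
\[\mathcal F|_{h^{-1}(0)}\longrightarrow\psi_h\mathcal F\longrightarrow\phi_h\mathcal F\overset{+1}{\longrightarrow}.\]
Both functors commute with proper direct images. For the perverse $t$-structure on constructible complexes of $\KK$-modules we have the following; see \cite[Section~10.3]{KS} and \cite[Chapter~6]{Sch}.
\begin{enumerate}
\item[(P1)] A local system on a complex manifold of dimension $a$ lies in $\pD{a}$. If $i$ is the inclusion of a closed analytic subset and $u$ that of its complement, then $i^!$, $u^{-1}$ and $\DR u_*$ preserve $\pD{a}$.
\item[(P2)] The functors $\psi_h$ and $\phi_h$, and hence the restriction to $h^{-1}(0)$, send $\pD{a}$ to $\pD{a-1}$.
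\item[(P3)] If $\mathcal F\in\pD{a}$ has support of dimension at most $d$, then its cohomology sheaves, and hence its hypercohomology, vanish in degrees less than $a-d$.
\end{enumerate}

Finally, we fix a toric modification. Let $\tl X\to X$ be the blow-up of the origin, with exceptional divisor $\PP^{n-1}$. Take the common refinement of its fan and the normal fan of $\Ntph$, and make it smooth without subdividing its smooth cones. This gives a proper map $\pi\colon Y\to X$ which is an isomorphism over $X\setminus Z$ and factors through a map $\varpi\colon Y\to\tl X$. Both $E=\pi^{-1}(0)$ and $\pi^{-1}(Z)$ are divisors. Let $E'$ be the union of the components of $\pi^{-1}(Z)$ which are not contained in $E$.

Consider a toric chart with rays $w^1,\dots,w^n$ and coordinates $\xi_1,\dots,\xi_n$, and put $m_i=m(w^i)$. For a power series $g$ with exponents in $\Ntph$ we can write $g\circ\pi=\xi_1^{m_1}\cdots\xi_n^{m_n}\,\tl g$ with $\tl g$ holomorphic. The equations
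\[\tl g=\xi_1\partial_1\tl g=\dots=\xi_n\partial_n\tl g=0\]
define a closed analytic subset $D(g)\subset Y$. An orbit $O\subset E$ corresponds to a compact face $\gamma$, and the pull-back of $\tl g|_O$ by the quotient map $(\CC^*)^n\to O$ is a Laurent monomial times $g_\gamma$. Hence $D(g)\cap E=\emptyset$ if and only if $g$ is non-degenerate with Newton polyhedron $\Ntph$. Since $E$ is complete, this is a Zariski open condition on the coefficients of $g$ on $\Gamma_f$. It implies that $\Sing g\subset Z$ near $0$, so that $s(g)=0$.

\begin{lem}\label{dimlem}
We have $\dim\varpi(D(f)\cap E\cap E')\leq e(f)-1$ and $\dim_0\pi(D(f)\cap E')\leq e(f)$.
\end{lem}

\begin{proof}
Let $O\subset E\cap E'$ be an orbit and $\gamma$ its face. Then $\dim O\leq n-2$, and the codimension of $D(f)\cap O$ in $O$ equals that of $\Sigma_\gamma$ in $(\CC^*)^n$. So $\dim(D(f)\cap O)\leq\dim\Sigma_\gamma-2$.

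Let $w$ be the ray of a component of $E'$ containing $O$. Then $m(w)>0$, $\gamma\subset\gamma(w)$, and $S=\{i\mid w_i=0\}$ is not empty. This component is mapped by $\varpi$ onto the strict transform of $\CC^S$. Hence $\varpi(O)\subset\PP(\CC^S)$, which has dimension at most $e_\gamma-1$. This proves the first inequality.

The analytic set $\varpi(D(f)\cap E')$ meets the divisor $\PP^{n-1}$ in $\varpi(D(f)\cap E\cap E')$. So it has dimension at most $e(f)$ near $\PP^{n-1}$, and the second inequality follows.
\end{proof}

\begin{lem}\label{trivial}
Let $G(x,a)=f(x)+\sum_ka_kg_k(x)$, where the $g_k$ have exponents in $\Ntph$, and let $\xi^0\in\pi^{-1}(Z)\setminus D(f)$. Near $(\xi^0,0)$ there are coordinates $(\xi',a)$ in which $G\circ\pi$ is a monomial in $\xi'$ and the toric divisors through $\xi^0$ are of the form $\{\xi'_i=0\}$.
\end{lem}

\begin{proof}
If $\tl f(\xi^0)\neq0$, choose $i$ with $\xi^0_i=0$ and $m_i>0$, and replace $\xi_i$ by $\xi_i\tl G^{1/m_i}$. Otherwise there is $i$ with $\xi_i^0\neq0$ and $\partial_i\tl f(\xi^0)\neq0$, and we replace $\xi_i$ by $\xi_i^{m_i}\tl G$.
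\end{proof}

We include a proof of the following form of Oka's theorem, since we need it for power series.

\begin{lem}[cf. Oka \cite{Oka}]\label{oka}
If $f$ and $g$ are non-degenerate with the same Newton polyhedron, their Milnor fibers are homotopy equivalent, compatibly with the monodromies.
\end{lem}

\begin{proof}
Put $f_c=(1-c)f+cg$, and join $0$ to $1$ in $\CC$ by a smooth path along which $D(f_c)\cap E=\emptyset$. By Lemma~\ref{trivial} and a partition of unity, the velocity of the path lifts to a vector field near $E\times[0,1]$ which is tangent to $E\times[0,1]$ and annihilates $f_c\circ\pi$. Its flow gives a diffeomorphism between two neighborhoods of $E$ which preserves $E$ and carries $f\circ\pi$ to $g\circ\pi$. Under it, small Milnor tubes of each function contain smaller Milnor tubes of the other. The assertion follows.
\end{proof}

\section{Skeleta of Milnor fibers}\label{secskel}

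\subsection{The skeleton}

Choose a generic function $\omega\colon\calV\to\RR$. For each compact face $\gamma$, the lower convex hull of the points $(v,\omega(v))$, $v\in\calV\cap\gamma$, defines a triangulation of $\gamma$. Together these form a triangulation $\calT$ of $\Gamma_f$. We regard its simplices, including $\emptyset$, as subsets of $\calV$. Each of them is linearly independent.

Put $r=|\calV|$ and $\ee(a)=\exp(2\pi\sqrt{-1}a)$. For $\sigma\subset\calV$ let $I_\sigma=\{i\mid v_i>0\text{ for some }v\in\sigma\}$. For $x\in\CC^n$ write $|x|=(|x_1|,\dots,|x_n|)$. If $|x|\in C_f$, there is a unique expression $|x|=\sum_{v\in\sigma(x)}p_vv$ with $\sigma(x)\in\calT$ and all $p_v>0$.

\begin{defi}
We set
\[\tl\Lambda=\{(x,a)\in\CC^n\times\RR\mid |x|\in\Gamma_f,\ \ee(-a)x^v\in\RR_{>0}\text{ for all }v\in\sigma(x)\}.\]
The \emph{skeleton} $\Lambda$ is the fiber of $\tl\Lambda$ over $a=0$.
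\end{defi}

\begin{prop}\label{skeleton}
The inclusion $\Lambda\subset\tl\Lambda$ is a homotopy equivalence. If $f$ is non-degenerate, there is a homotopy equivalence $F_{f,0}\simeq\tl\Lambda$ under which the monodromy corresponds to $(x,a)\mapsto(x,a+1)$.
\end{prop}

The involution $(x,a)\mapsto(\bar x,-a)$ conjugates this map to its inverse. So the convention for the direction of the monodromy does not matter.

\begin{proof}
Put $\beta_1=1/(2r)$, $\eta=\beta_1^2/r$ and $\beta_2=\eta/(2r)$. We choose small positive numbers $\delta<\beta_2$, $\tau$ and $\epsilon$, in this order. Let $B$ be the closed ball of radius $\epsilon$, and set
\begin{equation}\label{viro}
z_v=\tau^{\omega(v)}x^v,\qquad g=\sum_{v\in\calV}z_v,\qquad M=\max_{v}|z_v|.
\end{equation}
Thus $g$ is a polynomial of the kind used in Viro's patchworking. We will see that it is non-degenerate. By Lemma~\ref{oka}, it is enough to treat $g$. All the spaces below have the homotopy type of CW complexes.

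\smallskip
\emph{Step 1. For $x\in B\setminus Z$, the set $\{v\mid |z_v|\geq\delta M\}$ belongs to $\calT$.}
Suppose that it is a set $S\notin\calT$. Let $p$ be the barycenter of $S$ and $\bar\omega$ the mean of $\omega$ on $S$. Taking the geometric mean gives $\delta M\leq\tau^{\bar\omega}|x|^p$. Write $p=\sum p_vv+p'$, where the sum is a convex combination and $p'\in\RR^n_{\geq0}$. Since $\prod|z_v|^{p_v}\leq M$, we get
\[\delta\leq\tau^c|x|^{p'},\qquad c=\bar\omega-\sum p_v\omega(v).\]
If $p\in\Gamma_f$, then $S$ lies in a compact face. By the definition of $\calT$ we can take $p'=0$ and $c>0$, which is impossible for small $\tau$. If $p\notin\Gamma_f$, the smallest face containing $p$ is unbounded. Then we can take $p'\neq0$, which is impossible for small $\epsilon$.

The first case also proves the same assertion on all of $(\CC^*)^n$ when $\calV$ is replaced by $\calV\cap\gamma$ for a compact face $\gamma$.

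\smallskip
\emph{Step 2. A flow.}
On $B\setminus Z$ put $h=\re g/\sum_v|z_v|$ and $P_c=\{1+h>c\}$. We show that $P_1\subset P_\eta$ is a homotopy equivalence.

For $\emptyset\neq\sigma\in\calT$ choose vectors $w_{\sigma,v}\in\RR^n$ ($v\in\sigma$) dual to the vertices of $\sigma$, and a vector $w_\sigma\in\RR^n_{>0}$ taking the value $1$ on $\sigma$. Consider the open set where $z_v\neq0$ for $v\in\sigma$ and $|z_v|<\delta M$ for $v\notin\sigma$. On it, define a vector field by
\[\dot x_i=\zeta_ix_i,\qquad\zeta=\sum_{v\in\sigma}\frac{|z_v|}{z_v}\,w_{\sigma,v}-\kappa w_\sigma,\]
where the real function $\kappa$ is determined by $\sum_i|x_i|^2\re\zeta_i=0$. Both $\kappa$ and $\zeta$ are bounded independently of $\delta$, $\tau$ and $\epsilon$. Along a trajectory, each $z_v$ is either identically zero or never zero. For all $v$ we have
\[\dot z_v=|z_v|-\kappa z_v+O(\delta M),\qquad\frac{d|z_v|}{dt}=\re z_v-\kappa|z_v|+O(\delta M).\]
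Therefore $\dot h=1-h^2+O(\delta)$. We choose $\delta$ so that $\dot h\geq\eta/2$ wherever $|h|\leq1-\eta$.

By Step 1 these open sets cover $B\setminus Z$. Gluing the fields by a partition of unity preserves the inequality. The resulting field is complete, because it is tangent to the spheres and $\zeta$ is bounded. Its forward flow preserves $P_1$ and $P_\eta$, and carries $P_\eta$ into $P_1$ in time $2/\eta$. This proves the claim.

The same computation for $g_\gamma$, with $\kappa=0$, gives $\dot g_\gamma\neq0$ at every point of $(\CC^*)^n$. So $g$ is non-degenerate.

\smallskip
\emph{Step 3. Comparison of coverings.}
For $\beta\in\{\beta_1,\beta_2\}$ and $v\in\calV$ set
\begin{align*}
U_{\beta,v}&=\{x\in B\mid |z_v|>\beta M,\ 1+\cos\arg z_v>\beta\},\\
\Omega_v&=\{(x,a)\in\CC^n\times\RR\mid |x|\in\Gamma_f,\ v\in\sigma(x),\ \ee(-a)x^v\notin\RR_{<0}\}.
\end{align*}
These sets form open coverings of their unions $U_\beta$ and $\Omega$. The $\Omega_v$ also induce coverings of $\Lambda\subset\tl\Lambda\subset\Omega$.

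For $x\in B\setminus Z$, define $\mu(x)$ by keeping the arguments of the coordinates and replacing $|x|$ by the point of $\Gamma_f$ whose barycentric coordinates are proportional to $\max\{0,|z_v|-\beta_2M\}$. The map $\mu$ is well defined by Step 1 and is continuous. The map $(\mu,0)$ sends $U_{\beta,v}$ into $\Omega_v$.

In each of these coverings, the intersection of the members indexed by a non-empty set $\sigma$ is empty unless $\sigma\in\calT$. For $\sigma\in\calT$, we claim that the arguments of the $x_i$ ($i\in I_\sigma$), together with $a$, give a homotopy equivalence from this intersection to
\[\Theta_\sigma=\{(\theta,a)\in(S^1)^{I_\sigma}\times\RR\mid\ee(-a)\theta^v\neq-1\text{ for all }v\in\sigma\}.\]
Here $a=0$ on $U_\beta$ and $\Lambda$. The vectors $w_{\sigma,v}$ give a decomposition
\[\Theta_\sigma\simeq\{\theta\mid\theta^v=1\ (v\in\sigma)\}\times(-\pi,\pi)^\sigma\times\RR.\]
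In each case, the conditions on the arguments and on $a$ only replace the last two factors by non-empty convex subsets. It remains to contract the moduli.

For $\Omega$, $\tl\Lambda$ and $\Lambda$, we move $|x|$ linearly to the barycenter of $\sigma$. For $U_\beta$, we first shrink the $x_i$ with $i\notin I_\sigma$ to zero. This does not change $z_v$ for $v\in\sigma$, and does not increase $M$. The remaining conditions on $(\log|x_i|)_{i\in I_\sigma}$ define a convex set.

To see that this set is not empty, choose a compact face $\gamma(w)\supset\sigma$ and a vector $l\in\RR^n$ such that $\omega+\langle l,\cdot\rangle$ attains its minimum over $\calV\cap\gamma(w)$ exactly on $\sigma$. At the point $x_i=\tau^{l_i}c^{w_i}$, with $c>0$ small, we have $z_v=M$ for all $v\in\sigma$. This proves the claim.

A map compatible with two open coverings is a weak equivalence if it is one on all finite intersections \cite[Section~6.7]{tD}. Hence the maps $\Lambda\to\tl\Lambda\to\Omega$ and $U_{\beta_1}\to U_{\beta_2}\to\Omega$ are all homotopy equivalences.

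\smallskip
\emph{Step 4. Conclusion.}
The identity $1+h=\sum_v|z_v|(1+\cos\arg z_v)/\sum_v|z_v|$ gives
\[P_1\subset U_{\beta_1}\subset P_\eta\subset U_{\beta_2}.\]
By Steps 2 and 3, both composites of two consecutive inclusions are homotopy equivalences. So all three inclusions are.

By \cite[Theorem~4.8 and Lemma~5.9]{Mil}, the Milnor fiber $F=\{x\in\partial B\mid g(x)\in\RR_{>0}\}$ includes as a homotopy equivalence both into $P_1=B\cap\{\re g>0\}$ and into
\[\tl F=\{(x,a)\in\partial B\times\RR\mid\ee(-a)g(x)\in\RR_{>0}\}.\]
The map $(x,a)\mapsto(\mu(x),a)$ sends $\tl F$ into $\Omega$, by the estimate which gave $P_1\subset U_{\beta_1}$. It is a homotopy equivalence, because its restriction to $F$ is one. Finally, both maps $\tl F\to\Omega\leftarrow\tl\Lambda$ commute with $a\mapsto a+1$.
\end{proof}

\subsection{The cohomology of the skeleton}

Introduce a variable $y_v$ for each $v\in\calV$, and put $u_\sigma=\prod_{v\in\sigma}(y_v-1)$ for $\sigma\subset\calV$. We set
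\[A=\KK[y_v^{\pm1}\mid v\in\calV]/(u_\sigma\mid\sigma\notin\calT),\qquad q_0=\prod_vy_v,\qquad q_i=\prod_vy_v^{v_i}\quad(1\leq i\leq n).\]
For $J\subset\{1,\dots,n\}$, let $A_J\subset A$ be the ideal generated by the $u_\sigma$ with $J\subset I_\sigma$. Then $(q_i-1)A_J\subset A_{J\cup\{i\}}$. Let $\varepsilon_J$ be the standard basis of the exterior algebra of $\KK^n$.

\begin{defi}
The complex $\calK^\bullet$ is given by
\[\calK^k=\bigoplus_{|J|=k}A_J\,\varepsilon_J,\qquad d=\sum_{i=1}^n(q_i-1)\,\varepsilon_i\wedge.\]
\end{defi}

\begin{prop}\label{koszul}
For all $j$ we have $\tl H^j(\tl\Lambda;\KK)\simeq H^{j+1}(\calK^\bullet)$. The map $a\mapsto a+1$ acts as the multiplication by $q_0$.
\end{prop}

\begin{proof}
We compute in two ways the compactly supported cohomology of
\[\mathcal X=\{(x,a)\in\CC^n\times\RR^{\calV}\mid |x|\in C_f,\ \ee(-a_v)x^v\in\RR_{>0}\text{ for all }v\in\sigma(x)\}.\]
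We let $y_v$ act by the pull-back under $a_v\mapsto a_v+1$.

On each locally closed piece $\{\sigma(x)=\sigma\}$, the projection $\mathrm{pr}\colon\mathcal X\to\RR^\calV$ is a trivial bundle. It is trivialized by rotating $x$ along the vectors $w_{\sigma,v}$. Hence the sheaves $\DR^k\mathrm{pr}_!\KK$ are constant. Over the diagonal line, $\mathcal X$ is the fiberwise open cone on the proper family $\tl\Lambda\to\RR$. Therefore
\[H^{r+j+1}_c(\mathcal X)\simeq\tl H^j(\tl\Lambda),\]
and $q_0$ corresponds to $a\mapsto a+1$.

For the second computation, consider the comb $\Xi=(\{0\}\times\RR)\cup(\RR_{>0}\times\ZZ)$. Its cellular cochain complex shows that $H^*_c(\Xi)=H^1_c(\Xi)=\KK[y^{\pm1}]$, where $y$ is the translation. The open subset $\RR_{>0}\times\ZZ$ corresponds to the ideal $(y-1)$.

We stratify $\Xi^\calV=\{(p_v,b_v)_v\}$ by the support $\{v\mid p_v>0\}$. Each stratum is a disjoint union of open $r$-cells. So the compactly supported cohomology of any locally closed union of strata lies in degree $r$, and the exact sequences of pairs are short. By the K\"unneth formula, the open set $\{p_v>0\ (v\in\sigma)\}$ corresponds to the ideal $(u_\sigma)$ of $H^r_c(\Xi^\calV)=\KK[y_v^{\pm1}]$. By the Mayer--Vietoris sequence, unions of such sets correspond to sums of ideals. Let $\Xi_J$ be the set of points whose support $\sigma$ satisfies $\sigma\in\calT$ and $J\subset I_\sigma$. We obtain $H^r_c(\Xi_J)=A_J$.

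Now let $\mathcal X_J\subset\mathcal X$ be the set where $\{i\mid x_i\notin\RR_{\geq0}\}=J$. For $\theta\in[0,1]^J\subset\RR^n$, the formulas
\[x_i=\ee(\theta_i)\sum_vp_vv_i,\qquad a_v=b_v+\langle\theta,v\rangle\]
define a proper map $[0,1]^J\times\Xi_\emptyset\to\mathcal X$. It restricts to a homeomorphism $(0,1)^J\times\Xi_J\simeq\mathcal X_J$.

Filter $\mathcal X$ by the closed sets $\bigcup_{|J|\leq k}\mathcal X_J$. The spectral sequence has a single non-zero row $E_1^{k,r}=\calK^k$. On the face $\theta_i=0$ of the cube, the above map is the map for $J\setminus\{i\}$. On the face $\theta_i=1$ it is the same map followed by the translation $a_v\mapsto a_v+v_i$. Hence the component $A_{J\setminus\{i\}}\to A_J\subset A$ of $d_1$ is the multiplication by $q_i-1$, with the usual sign of a face of a cube. This gives $H^{r+k}_c(\mathcal X)\simeq H^k(\calK^\bullet)$.
\end{proof}

\subsection{The eigenspaces}\label{seceig}

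In this subsection $\KK$ is an algebraically closed field.

\begin{prop}\label{depthprop}
We have $H^{j+1}(\calK^\bullet)_\lambda=0$ for $j<\rho_f(\lambda)$.
\end{prop}

\begin{proof}
For $S\subset\{1,\dots,n\}$, let $\calT^S=\{\sigma\in\calT\mid I_\sigma\cap S=\emptyset\}$ and $A^S=A/(u_\sigma\mid\sigma\notin\calT^S)$. If $I$ is the complement of $S$, the cone over $\calT^S$ is $C_I$.

The splittings $\KK[y_v^{\pm1}]=\KK\oplus(y_v-1)$ decompose the vector space $A$ into summands indexed by $\sigma\in\calT$. The sequence
\[0\to A_J\to A\to\bigoplus_{S\subset J,\,|S|=1}A^S\to\bigoplus_{S\subset J,\,|S|=2}A^S\to\dots\to A^J\to0\]
is exact. Indeed, the $\sigma$-summand of the part after $A_J$ is a sum of copies of the augmented cochain complex of the simplex $J\setminus I_\sigma$. Since $q_i=1$ in $A^S$ for $i\in S$, these resolutions form a double complex with terms $A^S\varepsilon_J$ ($S\subset J$). Its total complex $\calD$ is quasi-isomorphic to $\calK^\bullet$. Filter $\calD$ by $|S|$. The graded pieces are the sums of the shifted Koszul cochain complexes
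\begin{equation}\label{pieces}
\mathrm{Kos}^\bullet\bigl((q_i-1)_{i\notin S};A^S\bigr)[-2|S|].
\end{equation}

Their cohomology is supported on the set $\mathcal Y$ of points $y\in(\KK^*)^\calV$ such that $\sigma_y=\{v\mid y_v\neq1\}$ belongs to $\calT$ and $q_1(y)=\dots=q_n(y)=1$. This set is finite, because the simplices are linearly independent. Thus $H^*(\calK^\bullet)_\lambda$ is the sum of the localizations at the points $y\in\mathcal Y$ with $q_0(y)=\lambda$.

Fix such a point $y$. Let $\gamma\supset\sigma_y$ be a compact face, and choose $w\in\ZZ^n$ taking the value $d_\gamma$ on $\gamma$. Then $\lambda^{d_\gamma}=\prod_iq_i(y)^{w_i}=1$. If $\sigma_y=\emptyset$, then $\lambda=1$.

The local ring $A^S_y$ is zero unless $\sigma_y\in\calT^S$. In that case it is a localization of a polynomial ring in $|\sigma_y|$ variables over the Stanley--Reisner ring of the link of $\sigma_y$ in $\calT^S$. The variables of the latter ring are the $y_v-1$ with $v\notin\sigma_y$. Hochster's formula \cite[Theorem~5.3.8]{BH} gives
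\[\depth A^S_y=\min\{j+1\mid\tl H^{j-|\sigma|}(\lk_{\calT^S}\sigma;\KK)\neq0\text{ for some }\sigma\in\calT^S\text{ containing }\sigma_y\}.\]
For $p$ in the relative interior of the cone over such a $\sigma$ we have
\begin{equation}\label{link}
\tl H^{j-|\sigma|}(\lk_{\calT^S}\sigma;\KK)\simeq H^{j+1}(C_I,C_I\setminus\{p\};\KK),
\end{equation}
and we have just seen that $\lambda^{d(p)}=1$. So $\depth A^S_y+2|S|\geq\rho_f(\lambda)+1$.

The elements $q_i-1$ ($i\notin S$) generate an ideal of finite colength in $A^S_y$. Hence their Koszul cohomology begins in degree $\depth A^S_y$ \cite[Theorem~17.4]{Ei}. Therefore the localizations of \eqref{pieces} at $y$ have no cohomology in degrees at most $\rho_f(\lambda)$.
\end{proof}

\section{Main theorem}\label{secmain}

In this section $f$ is an arbitrary non-zero germ with $f(0)=0$.

\begin{thm}\label{main1}
Let $\KK$ be an algebraically closed field and $\lambda\in\KK^*$. Then
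\[\tl H^j(F_{f,0};\KK)_\lambda=0\qquad\bigl(j<\min\{\rho_f(\lambda),\,n-1-s(f)\}\bigr).\]
In particular, if $\lambda\notin R_f$, this group vanishes unless $n-1-s(f)\leq j\leq n-1$.
\end{thm}

We deduce it from the following result.

\begin{thm}\label{main2}
Let $\KK$ be $\ZZ$ or an algebraically closed field. For $j<n-1-s(f)$ there are isomorphisms
\[\tl H^j(F_{f,0};\KK)\simeq\tl H^j(\Lambda;\KK)\simeq H^{j+1}(\calK^\bullet),\]
under which the monodromy corresponds to the multiplication by $q_0$. If $f$ is non-degenerate, this holds for all $j$, and $F_{f,0}$ is homotopy equivalent to $\Lambda$.
\end{thm}

\begin{cor}
Assume that $s(f)=0$, and let $\lambda\in\KK^*$. Then $\tl H^j(F_{f,0};\KK)_\lambda=0$ for all $j\neq n-1$ if and only if $H^k(\calK^\bullet)_\lambda=0$ for all $k<n$.
\end{cor}

For the proofs we consider the function
\[G(x,a)=f(x)+\sum_{v\in\calV}a_vx^v\]
on $X\times\CC^\calV$, and we identify $X$ with $X\times\{0\}$. This function is a submersion outside $Z\times\CC^\calV$. Let $g$ be the polynomial \eqref{viro}, and put $f_t=f+tg$. Since $g$ is non-degenerate, we have $D(f_t)\cap E=\emptyset$ for all but finitely many $t$. Let $\Delta$ be a small disc around $t=0$ such that this holds for all $t\in\Delta\setminus\{0\}$. We embed $\Delta$ linearly in $\CC^\calV$ by the coefficients of $tg$, so that $G(x,t)=f_t(x)$.

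We compare both $F_{f,0}$ and $F_{f_t,0}$ with the Milnor fiber $F_{G,0}$ of $G$ at $(0,0)$. Since $\pi$ is an isomorphism over $X\setminus Z$ and $G$ vanishes on $Z\times\CC^\calV$, we have $\psi_G\KK\simeq\DR\pi_*\psi_{G\circ\pi}\KK$, and similarly for $f_t$. Lemma~\ref{trivial}, applied to $f_t$, and proper base change show that the restriction map is an isomorphism
\begin{equation}\label{basechange}
(\psi_G\KK)_{(x,t)}\overset{\sim}{\longrightarrow}(\psi_{f_t}\KK)_x\qquad\bigl(t\in\Delta,\ x\in Z\setminus\pi(D(f_t))\bigr).
\end{equation}

\begin{prop}\label{restr}
The restriction map $\tl H^j(F_{G,0};\KK)\to\tl H^j(F_{f,0};\KK)$ is an isomorphism for $j<n-1-s(f)$.
\end{prop}

\begin{proof}
For $x\in V$ put $H^j_x=H^j(F_{G,(x,0)},F_{f,x};\KK)$, and let $\Phi$ be the monodromy of this group. It is enough to show that $H^j_0=0$ for $j<n-s(f)$.

If $x\notin\Sing f$, both Milnor fibers are contractible. If $x\in Z\setminus\{0\}$, then $\pi^{-1}(x)\subset E'$. So by \eqref{basechange}, we have $H^*_x=0$ for $x$ outside the set
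\begin{equation}\label{badset}
\{0\}\ \cup\ \overline{\Sing f\setminus Z}\ \cup\ \pi(D(f)\cap E').
\end{equation}
By Lemma~\ref{dimlem}, this set has dimension at most $s(f)$.

By the monodromy theorem and the finiteness of the torsion subgroups, there is $m\geq1$ such that $\Phi^m-1$ is nilpotent on the integral cohomology of $F_{G,0}$ and of $F_{f,0}$. It is then nilpotent on $H^*_0$. Let $\mathcal L$ be the local system on $\{G\neq0\}$ which is the direct image of the constant sheaf on the covering defined by $G^{1/m}$. Let $k$ be the inclusion of $\{G\neq0\}$ in $X\times\CC^\calV$, and set
\[\mathcal C=\DR\Gamma_V\bigl((\DR k_*\mathcal L)|_X\bigr).\]
By (P1), $\DR k_*\mathcal L\in\pD{n+r}$. Applying (P2) to the $r$ coordinates $a_v$, and then (P1), we get $\mathcal C\in\pD{n}$.

The stalk $\mathcal C_x$ computes the cohomology, with coefficients in $\mathcal L$, of the local complement of $\{G=0\}$ relative to the local complement of $V$. We thus have the Wang sequence
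\begin{equation}\label{wang}
\cdots\to H^{j-1}_x\to H^j(\mathcal C_x)\to H^j_x\xrightarrow{\ \Phi^m-1\ }H^j_x\to\cdots.
\end{equation}
It shows that $\mathcal C$ is supported on the set \eqref{badset}. By (P3), $H^j(\mathcal C_0)=0$ for $j<n-s(f)$. In these degrees $\Phi^m-1$ is both injective and nilpotent on $H^j_0$. Hence $H^j_0=0$.
\end{proof}

\begin{prop}\label{gener}
For small $t\neq0$ and $j<n-1-e(f)$, there is an isomorphism $\tl H^j(F_{G,0};\KK)\simeq\tl H^j(F_{f_t,0};\KK)$ which commutes with the monodromies.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the restriction of $\phi_G\KK$ to $X\times\Delta$. It is supported on $Z\times\Delta$. Since $\phi_G\KK\in\pD{n+r-1}$, we have $\mathcal P\in\pD{n}$ by (P2).

Let $i$ be the inclusion of $\{0\}\times\Delta$ in $X\times\Delta$, and let $u$ be that of its complement. The stalk of $i^{-1}\mathcal P$ at $0$ computes $\tl H^*(F_{G,0})$. By \eqref{basechange}, its stalk at $t\neq0$ computes $\tl H^*(F_{f_t,0})$. The map $(i^{-1}\mathcal P)_0\to\psi_t\,i^{-1}\mathcal P$ commutes with the monodromy automorphism of $\phi_G\KK$. So it is enough to show that
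\begin{equation}\label{goal}
H^j(\phi_t\,i^{-1}\mathcal P)=0\qquad(j<n-1-e(f)).
\end{equation}
Consider the distinguished triangle
\[i^!\mathcal P\longrightarrow i^{-1}\mathcal P\longrightarrow\mathcal Q\overset{+1}{\longrightarrow},\qquad\mathcal Q=i^{-1}\DR u_*u^{-1}\mathcal P.\]
By (P1) and (P2), $\phi_t\,i^!\mathcal P$ has no cohomology in degrees less than $n-1$. It remains to treat $\mathcal Q$.

We compute $\mathcal Q$ on the blow-up $\tl X$. Let $\tl u$ be the inclusion of $(X\setminus\{0\})\times\Delta$ in $\tl X\times\Delta$, and set
\[\mathcal M=(\DR\tl u_*u^{-1}\mathcal P)|_{\PP^{n-1}\times\Delta}.\]
By proper base change, $\mathcal Q$ is the direct image of $\mathcal M$ on $\Delta$. Hence
\[\phi_t\mathcal Q\simeq\DR\Gamma(\PP^{n-1};\phi_t\mathcal M).\]
As $\PP^{n-1}$ is a divisor in $\tl X$, (P1) and (P2) give $\mathcal M\in\pD{n-1}$ and $\phi_t\mathcal M\in\pD{n-2}$.

We use $Y$ to bound the support of $\phi_t\mathcal M$. Let $\mathcal N$ be the restriction of $\psi_{G\circ\pi}\KK$ to $(E'\setminus E)\times\Delta$, and let $u'$ be the inclusion of this set in $Y\times\Delta$. Put
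\[\mathcal M'=(\DR u'_*\mathcal N)|_{E\times\Delta}.\]
Since $\mathcal P$ is supported on $Z\times\Delta$, there is a distinguished triangle
\begin{equation}\label{triZ}
\KK_{(Z\setminus\{0\})\times\Delta}\longrightarrow\DR\pi_*\mathcal N\longrightarrow u^{-1}\mathcal P\overset{+1}{\longrightarrow}
\end{equation}
on $(X\setminus\{0\})\times\Delta$. The contribution of its first term to $\mathcal M$ is a pull-back from $\PP^{n-1}$, and so it has no vanishing cycles along $t$. Therefore
\[\phi_t\mathcal M\simeq\DR\varpi_*\phi_t\mathcal M'.\]

The complex $\mathcal M'$ is supported on $(E\cap E')\times\Delta$. Let $\xi^0\in(E\cap E')\setminus D(f)$. In the coordinates of Lemma~\ref{trivial}, the function $G\circ\pi$ and the divisors $E$ and $E'$ do not depend on the parameters. So $\mathcal M'$ is a pull-back from the $\xi'$-space near $(\xi^0,0)$, and $(\phi_t\mathcal M')_{\xi^0}=0$.

Thus $\phi_t\mathcal M$ is supported on $\varpi(D(f)\cap E\cap E')$. By Lemma~\ref{dimlem}, this set has dimension at most $e(f)-1$. By (P3), $\phi_t\mathcal Q$ has no cohomology in degrees less than $(n-2)-(e(f)-1)$. This proves \eqref{goal}.
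\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and \ref{main2}]
For non-degenerate germs, Theorem~\ref{main2} follows from Propositions~\ref{skeleton} and \ref{koszul}. In general, we apply this case to $f_t$ and use Propositions~\ref{restr} and \ref{gener}. Theorem~\ref{main1} then follows from Proposition~\ref{depthprop} and Lemma~\ref{rhoR}, since the Stein manifold $F_{f,0}$ has no cohomology above degree $n-1$.
\end{proof}

\begin{rem}
For a single eigenvalue $\lambda$, we may replace $\Sing f$ in Definition~\ref{defs} by the set of $x\in V$ with $\tl H^*(F_{f,x};\KK)_\lambda\neq0$. The $\lambda$-parts of both theorems remain true. Indeed, Proposition~\ref{gener} involves only $e(f)$. In the proof of Proposition~\ref{restr}, take for $\mathcal L$ the local system of rank one which gives \eqref{wang} with $\Phi-\lambda$ in place of $\Phi^m-1$. For $x\notin Z$ we have $H^j_x=\tl H^{j-1}(F_{f,x};\KK)$, so the support of $\mathcal C$ satisfies the smaller bound.
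\end{rem}

We now turn to the mixed Hodge structure of the Milnor fiber \cite{MHM}. Let $N$ be the logarithm of the unipotent part of the monodromy.

\begin{thm}\label{main3}
For $\lambda\in\CC^*$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The weight filtration on $H^{n-1}(F_{f,0};\CC)_\lambda$ is the monodromy filtration of $N$ centered at $n-1$.
\item[(ii)] The natural map $H^{n-1}_c(F_{f,0};\CC)_\lambda\to H^{n-1}(F_{f,0};\CC)_\lambda$ is bijective.
\end{enumerate}
They hold if $s(f)=0$ and $\lambda\notin R_f\cup\{1\}$.
\end{thm}

\begin{proof}
The perverse sheaf $\Psi=\psi_f\CC[n-1]$ underlies a mixed Hodge module whose weight filtration $W$ is the monodromy filtration centered at $n-1$. It has a monodromy invariant self-duality $Q$, and $Q(\cdot,N^k\cdot)$ polarizes the primitive part of $\GR^W_{n-1+k}\Psi$ for each $k\geq0$, up to the usual normalization \cite[5.2.10]{MHP}.

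Let $j_0$ be the inclusion of the origin. The largest subobject and the largest quotient of $\Psi$ supported at $0$ are
\[H_c=H^0j_0^!\Psi=H^{n-1}_c(F_{f,0};\CC),\qquad H=H^0j_0^{-1}\Psi=H^{n-1}(F_{f,0};\CC).\]
The maps $H_c\to\Psi\to H$ underlie morphisms of mixed Hodge modules. So the weight filtrations on $H_c$ and $H$ are induced from that on $\Psi$. The form $Q$ identifies $H$ with the dual of $H_c$, and the map $H_c\to H$ with the restriction of $Q$ to $H_c$.

Assume (ii). Then $H_\lambda$ is an $N$-stable direct summand of $\Psi_\lambda$ with an $N$-stable complement, and (i) follows. This is the argument of \cite[Remark~4.10]{TS}.

Assume (i). By complex conjugation, it also holds for $\bar\lambda$. Replace $\Psi$, $H_c$ and $H$ by their parts for the set of eigenvalues $\{\lambda,\bar\lambda\}$. These are defined over $\RR$, and $Q$ remains a self-duality. By duality, $W$ is the monodromy filtration on $H_c$. Hence $\GR^WH_c\subset\GR^W\Psi$ has a Lefschetz decomposition. Its primitive part of weight $n-1+k$ is a real Hodge substructure of the summand supported at $0$ of the primitive part of $\GR^W_{n-1+k}\Psi$. The polarization $Q(\cdot,N^k\cdot)$ is therefore non-degenerate on it. Since the Lefschetz decomposition is orthogonal, $Q$ is non-degenerate on $\GR^WH_c$, and so on $H_c$. This is (ii).

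Finally, assume that $s(f)=0$ and $\lambda\notin R_f\cup\{1\}$. Let $L_t$ be the cone of the map $j_0^!\psi_{f_t,\lambda}\CC\to j_0^{-1}\psi_{f_t,\lambda}\CC$. It is enough to show that $L_0=0$.

For $t\neq0$ the germ $f_t$ is non-degenerate, and $L_t=0$ is the statement of \cite[Proposition~4.3 and Remark~4.11]{TS}. There it is assumed that $\dim C_f=n$. If $\dim C_f<n$, all compact faces are extremal, so $\rho_f(\lambda)=\rho_f(\bar\lambda)=\infty$. Then the stalk vanishes by Theorem~\ref{main2} and Proposition~\ref{depthprop}, and the costalk vanishes by duality.

We use the notation of the proof of Proposition~\ref{gener}. Since $\lambda\neq1$, the triangle \eqref{triZ} shows that $\mathcal Q_\lambda$ is the direct image of $\mathcal M'_\lambda$ on $\Delta$. Since $e(f)=0$, we have $D(f)\cap E\cap E'=\emptyset$. So Lemma~\ref{trivial} applies at every point of the compact set $E\cap E'$. It follows that $\phi_t\mathcal Q=0$, and that the construction of $\mathcal M'$ commutes with the restriction to any small value of $t$. Moreover, $\psi_{f_t,\lambda}\CC$ is supported on $Z$ near $0$ for all $t\in\Delta$, because $s(f_t)=0$. Hence the stalk of $\mathcal Q_\lambda$ at $t$ is $L_t$, and $L_0\simeq L_t=0$.
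\end{proof}

\begin{rem}
Let $f$ be arbitrary and $\lambda\neq1$. By Poincar\'e duality and Theorem~\ref{main3}, the conditions \eqref{conc} and (i) hold together if and only if $H^*_c(F_{f,0};\CC)_\lambda\to H^*(F_{f,0};\CC)_\lambda$ is bijective in all degrees. So the eigenvalues $\lambda\neq1$ which must be excluded for the two conclusions of \cite{TS} are exactly those occurring on the boundary of the Milnor fiber.
\end{rem}

\section{Applications}

We first determine the lowest degree in which an eigenvalue occurs, for two classes of Newton polyhedra.

\begin{prop}\label{sharp}
Let $\KK$ be an algebraically closed field and $\lambda\in\KK^*\setminus\{1\}$.
\begin{enumerate}
\item[(i)] If $x_1\cdots x_n$ divides $f$, then $H^j(\Lambda;\KK)_\lambda\neq0$ exactly for $\rho_f(\lambda)\leq j\leq n-1$.
\item[(ii)] If $\calV\subset m\ZZ^n$ for an integer $m\geq3$ invertible in $\KK$, then
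\[\inf\{j\mid H^j(\Lambda;\KK)_\lambda\neq0\}=\rho_f(\lambda).\]
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Section~\ref{seceig}. By Proposition~\ref{depthprop}, we may assume that $\rho=\rho_f(\lambda)$ is finite, and we only have to prove non-vanishing. Let $(I,j,p)$ attain the infimum in Definition~\ref{defrho}, and let $S_0$ be the complement of $I$. Since $\lambda\neq1$, we may assume that $p$ lies in the relative interior of a compact face $\gamma$. The local cohomology of $C_I$ is constant along this relative interior. So we may take $p$ in the relative interior of a simplex $\sigma\subset\gamma$ of the same dimension as $\gamma$.

The map $\ZZ^n\to\ZZ^\sigma$, $w\mapsto(\langle w,v\rangle)_v$, has a finite cokernel in which $(1,\dots,1)$ has order $d_\gamma$. Since $\lambda^{d_\gamma}=1$, some character of this group takes the value $\lambda$ on $(1,\dots,1)$. Such a character is a point $y\in\mathcal Y$ with $\sigma_y\subset\sigma$ and $q_0(y)=\lambda$.

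(i) Every vertex has positive coordinates, so $S_0=\emptyset$. Since $\sigma_y\neq\emptyset$, all the ideals $A_J$ become the unit ideal in $A_y$. Thus $\calK^\bullet_y$ is the Koszul complex of $n$ elements generating an ideal of finite colength in a local ring of depth $\rho+1$. Its cohomology is non-zero exactly in the degrees $\rho+1,\dots,n$ \cite[Theorems~17.4 and 17.6]{Ei}.

(ii) We may multiply the $y_v$ ($v\in\sigma$) by $m$-th roots of unity with product $1$. In this way we can arrange that $\sigma_y=\sigma$. This is automatic if $|\sigma|=1$. Otherwise we first adjust all but two coordinates, and then at most two of the $m$ choices for the last pair are excluded.

Let $\KK[L^S]$ be the Stanley--Reisner ring of $\lk_{\calT^S}\sigma$, which is zero if $\sigma\notin\calT^S$. Let $\check C^S$ be its \v Cech complex with respect to the variables $y_v-1$ ($v\notin\sigma$), graded by the degree in these variables. Let $H$ be the top local cohomology module of $\KK[y_v\mid v\in\sigma]$ at $y$. Since $\calD_y$ has cohomology of finite length, it is quasi-isomorphic to its own local cohomology. This is the complex $\widehat\calD$ obtained from $\calD$ by replacing each $A^S$ with $H\otimes\check C^S[-|\sigma|]$.

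The differential of $\widehat\calD$ does not lower the grading. By Hochster's formula, $\check C^S$ is acyclic in positive grading, and its cohomology in grading $0$ is $\tl H^{\bullet-1}(\lk_{\calT^S}\sigma;\KK)$. So we may divide $\widehat\calD$ by its part of positive grading. This changes neither its cohomology nor that of the graded pieces for the filtration by $|S|$.

By \eqref{link}, there is a cocycle $z\in\check C^{S_0}$ of grading $0$ with non-zero class in cohomological degree $j+1-|\sigma|$. Let $h\neq0$ lie in the socle of $H$. Each $q_i-1$ sends $h\otimes z$ into positive grading. Hence $(h\otimes z)\varepsilon_{S_0}$ is a cocycle of degree $\rho+1$ in the quotient complex. It lies in the first term of the Koszul complex \eqref{pieces} for $S_0$, so its class in that graded piece is non-zero. No graded piece has cohomology in degree $\rho$, by the proof of Proposition~\ref{depthprop}. Therefore its class in $H^{\rho+1}(\calD_y)$ is non-zero.
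\end{proof}

Combining this with Theorem~\ref{main2}, we obtain a topological criterion for concentration.

\begin{cor}
In either case of Proposition~\ref{sharp}, assume that $s(f)=0$. Then $\tl H^j(F_{f,0};\KK)_\lambda=0$ for all $j\neq n-1$ if and only if $\rho_f(\lambda)\geq n-1$.
\end{cor}

\begin{ex}
Let $f$ have the Newton polyhedron of $(x_1\cdots x_n)^a(x_1^a+\dots+x_n^a)$. Then $R_f$ contains all $a$-th roots of unity. However, $C_f$ is a simplicial cone of dimension $n$, and $C_I=\{0\}$ for $|I|<n$. So $\rho_f(\lambda)\geq n-1$ for all $\lambda\neq1$. If $s(f)=0$, concentration holds for every $\lambda\neq1$.
\end{ex}

\begin{ex}
The groups in Theorem~\ref{main2} can have torsion. For $f=x_4(x_1^2+x_2^2+x_3^2)$ we find
\[H^3(F_{f,0};\ZZ)\simeq\ZZ[y_1^{\pm1},y_2^{\pm1},y_3^{\pm1}]/(y_1+1,\,y_2+1,\,y_3+1,\,y_1y_2y_3-1)\simeq\ZZ/2.\]
Hence the dimension of $H^2(F_{f,0};\KK)$ depends on the characteristic of $\KK$.
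\end{ex}

Next we show that the range $j<n-1-s(f)$ cannot be enlarged.

\begin{ex}\label{exsharp}
Let $0\leq s\leq n-2$ and $m=n-s$, and consider
\[f=\sum_{1\leq i<k\leq m}(x_i-x_k)^2+x_1^3\]
as a germ in $n$ variables. All compact faces have $d_\gamma=2$ and $e_\gamma=s$. The germ is degenerate only on the largest one, where $\dim\Sigma_\gamma=s+1$. Since $\Sing f=Z$, we get $s(f)=e(f)=s$.

In the variables $x_1,\dots,x_m$, the germ $f$ is an $A_2$-singularity. So the monodromy on $H^{n-1-s}(F_{f,0};\CC)$ has an eigenvalue $\lambda$ of order $3$ or $6$. On the other hand, $\lambda\notin R_f$ and $\rho_f(\lambda)=\infty$. Thus Theorems~\ref{main1} and \ref{main2} both fail for $j=n-1-s(f)$.

The second term in the definition of $s(f)$ is also needed. For $s\geq1$, a sum of squares of $m$ general linear forms has $R_f=\emptyset$, $e(f)=0$ and $s(f)=s$. Its Milnor fiber is homotopy equivalent to $S^{n-1-s}$.
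\end{ex}

Finally, Theorems~\ref{main1} and \ref{main3} allow us to read the Jordan normal form from the alternating sums
\[b_{l,\lambda}=\sum_j(-1)^{n-1-j}\dim\GR^W_lH^j(F_{f,0};\CC)_\lambda.\]
By Denef--Loeser \cite{DL}, these can be computed from any embedded resolution of $f$.

\begin{cor}
Assume that $s(f)=0$ and $\lambda\in\CC^*\setminus(R_f\cup\{1\})$. Then the monodromy on $H^{n-1}(F_{f,0};\CC)$ has exactly $b_{n-k,\lambda}-b_{n-k-2,\lambda}$ Jordan blocks of size $k$ with eigenvalue $\lambda$.
\end{cor}

\end{document}
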